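\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\def\hn{{\widehat\nabla}}
\def\hH{{\widehat H}}
\def\hrho{{\widehat\rho}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cH{{\mathcal H}}
\def\Vol{\operatorname{Vol}}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}

\title[Lagrangian flows without the Einstein condition]
{Lagrangian mean curvature flows without the Einstein condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smoczyk and Wang constructed a Lagrangian mean curvature flow in almost
K\"ahler manifolds that carry an Einstein connection. We remove this
hypothesis. In every almost K\"ahler manifold, projecting the generalized
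mean curvature form onto closed forms gives a second order, nonlocal flow of
Lagrangian immersions. It exists uniquely for a short time, continues while
the second fundamental form is bounded, and equals the flow of Smoczyk and
Wang in the Einstein case. We show that nonlocality cannot be avoided: in
dimension at least four, a local parabolic Lagrangian flow of second order,
fully nonlinear or not, exists if and only if $c_1$ is a real multiple of
$[\omega]$. Every such flow comes from an Einstein connection, up to a
constant factor and a Hamiltonian term. If $c_1$ is not a multiple of
$[\omega]$, then no bounded correction of the mean curvature vector, local or
not, preserves the Lagrangian condition.
\end{abstract}
\maketitle

\section{Introduction}

Smoczyk \cite{sm} proved that in a K\"ahler--Einstein manifold the mean
curvature flow moves Lagrangian submanifolds through Lagrangian submanifolds.
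Behrndt \cite{b1} found a modification for K\"ahler manifolds that are almost
Einstein. Smoczyk and Wang \cite{sw} treated almost K\"ahler manifolds
$(N^{2n},\omega,g,J)$. To a metric and complex connection $\hn$ on $TN$ they
attach a generalized mean curvature form $\hH$. Their main theorem says that
the associated flow preserves the Lagrangian condition if $\hn$ is
{\sl Einstein}, that is, if its Ricci form $\hrho$ is a pointwise multiple of
$\omega$. They ask which almost K\"ahler manifolds have such a connection
\cite[Remark 2]{sw}.

Later work on this flow, such as \cite{stw,fkw}, stays within the Einstein
setting. Outside it we know of two approaches. One lets the symplectic form
move, by the K\"ahler--Ricci flow \cite{sm} or the symplectic curvature flow
(Lotay and Pacini \cite{lp}; see also \cite{pw}). The other, due to Chen and
Warren \cite{cw}, keeps $\omega$ fixed and uses an equation of fourth order.
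Here we keep both the symplectic form and the order two.

Throughout, $N$ is connected and $M$ is a closed $n$-manifold. Along a
Lagrangian immersion $F:M\to N$ we identify a $1$-form $\alpha$ with the normal
field $J\alpha^\sharp$. This field is an {\sl infinitesimal Lagrangian
deformation} if $d\alpha=0$. We write $A$ for the second fundamental form and
$\vec H=JH^\sharp$ for the classical mean curvature vector. Fix a subspace
$W\subset H^1(M;\R)$, and let $P=P_F$ be the $L^2$-orthogonal projection, for
the induced metric, onto the closed $1$-forms with class in $W$. The main cases
are $W=H^1(M;\R)$ and $W=0$; in the second, all deformations are exact. For
$\eta=\hH$ or $\eta=H$, the {\sl projected mean curvature flow} is the equation
\begin{equation}\label{flow}
\frac{\partial F}{\partial t}=J(P\eta)^\sharp,\qquad F(\cdot,0)=F_0,
\end{equation}
for a family of Lagrangian immersions.

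\begin{thm}\label{main}
Let $(N,\omega,g,J)$ be any almost K\"ahler manifold, $\hn$ any metric and
complex connection, and $F_0:M\to N$ a Lagrangian immersion.
\begin{enumerate}[\rm(i)]
\item Equation \eqref{flow} has a unique smooth solution by Lagrangian
immersions on a maximal interval $[0,T)$, $0<T\le\infty$.
\item If $T<\infty$ and the solution stays in a compact subset of $N$, then
$\limsup_{t\to T}\max_M|A|=\infty$.
\item If $\hn$ is Einstein, $\eta=\hH$ and $W=H^1(M;\R)$, the solution is the
generalized Lagrangian mean curvature flow of \cite{sw}. If $\eta=H$, then
$\frac{d}{dt}\Vol(F_t)=-\int_M|PH|^2$.
\end{enumerate}
\end{thm}

The operator $P$ is nonlocal. One would prefer a differential equation, or at
least a velocity at bounded distance from $\vec H$. We determine exactly when
either is possible.

\begin{dfn}
Let $\cJ^k$ be the manifold of $k$-jets of Lagrangian submanifolds of $N$. A
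{\sl local velocity of order $k$} is a smooth map $\alpha$ that assigns to each
point of $\cJ^k$ a covector on its tangent plane. It gives a $1$-form
$\alpha_F$ for every Lagrangian immersion $F$, and it is {\sl closed} if
$d\alpha_F=0$ for all $F$. For $k=2$, let $\partial_\xi\alpha$ be the derivative
of $\alpha$ with respect to the cubic form $\langle A,J\cdot\rangle$ in the
direction $\xi\otimes\xi\otimes\xi$. We call $\alpha$ {\sl parabolic} if
$\langle\partial_\xi\alpha,\xi\rangle>0$ for all $\xi\ne0$.
\end{dfn}

For instance $\partial_\xi H=\partial_\xi\hH=|\xi|^2\xi$. If the equation
$\partial_tF=J\alpha_F^\sharp$ preserves the Lagrangian condition, even for
embedded tori only, then $\alpha$ is closed (Lemma \ref{tori}).

\begin{thm}\label{equiv}
For an almost K\"ahler manifold of dimension $2n\ge4$ the following are
equivalent.
\begin{enumerate}[\rm(a)]
\item $c_1(N)\in\R[\omega]$ in $H^2(N;\R)$.
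\item $N$ has an Einstein connection.
\item There is a closed parabolic local velocity of order two.
\item There is a locally bounded function $R$ on $N$ such that every
Lagrangian immersion $F$ of a closed manifold has an infinitesimal Lagrangian
deformation $V$ with $\langle V,\vec H\rangle>0$ wherever $|\vec H|>R\circ F$.
\end{enumerate}
\end{thm}

\begin{rem}
The equivalence of {\rm(a)} and {\rm(b)} answers the question in \cite{sw}. It
is elementary and uses the change of connection from \cite[Example 2]{sw}. The
substance of the theorem is that {\rm(c)} and {\rm(d)} each force {\rm(a)}. In
{\rm(d)}, $V$ may depend on $F$ in any way. Thus, if {\rm(a)} fails, there are
no constants $\kappa<1$ and $C$ for which one can always achieve
$|V-\vec H|\le\kappa|\vec H|+C$. The choice $V=0$ achieves $\kappa=1$.
\end{rem}

We also find all closed local velocities. Let $G=j^1F$ denote the Gauss map.

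\begin{thm}\label{class}
Let $n\ge2$ and fix a metric and complex connection $\hn$. The closed local
velocities of order $k\ge2$ are exactly those of the form
\begin{equation}\label{normal}
\alpha_F=m\hH+F^*\sigma+d(f\circ j^{k-1}F),\qquad d\sigma=m\hrho+\lambda\omega,
\end{equation}
with $m,\lambda\in\R$, $\sigma\in\Omega^1(N)$ and $f\in C^\infty(\cJ^{k-1})$.
If $k=2$ and $\alpha$ is parabolic, then $m>0$ and
$\alpha_F=m\widetilde H+d(f\circ G)$, where $\widetilde H$ is the generalized
mean curvature form of an Einstein connection. If $\alpha-H$ has order one,
then $\alpha=\widetilde H$.
\end{thm}

So the flows of \cite{sw} are the only Lagrangian flows obtained by adding
first order terms to the mean curvature flow.

For Theorem \ref{main} we work in a Weinstein neighbourhood, as in
\cite{b2,cw}. The key observations are that $\eta-P\eta$ has order one, and that
its $L^2$-norm is controlled without any eigenvalue estimate. Theorem
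\ref{class} is proved by lowering the order step by step, a standard device in
the study of conservation laws (compare \cite{bg}). At order two the Maslov
class obstructs this, and $c_1$ enters. For condition (d) we use the
$h$-principle to build Lagrangian immersions that contain a very short
null-homologous loop of nonzero Maslov index. The conical singularities of
Schoen and Wolfson \cite{scw} suggested this construction.

In \S\ref{sec ak} we collect facts on connections and the Lagrangian
Grassmannian. The normal form \eqref{normal} and the short loops are obtained
in \S\ref{sec lag}. The analysis of \eqref{flow} and the proofs of the three
theorems occupy \S\ref{sec flow}, and \S\ref{sec ex} contains examples.

\section{Almost K\"ahler manifolds}\label{sec ak}

Our conventions are those of \cite{sw}: $\omega=\langle J\cdot,\cdot\rangle$,
$\hn g=0$, $\hn J=0$ and
$\hrho=\frac12\operatorname{trace}(\widehat R\circ J)$. Such connections always
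exist, $\hrho$ is closed, and $[\hrho]=2\pi c_1(N)$.

Let $\varpi:\Lambda=\cJ^1\to N$ be the bundle of Lagrangian planes and
$\cL\subset\varpi^*TN$ the tautological bundle. For a local frame $v_i$ of $\cL$
with Gram matrix $g_{ij}$, put
\begin{equation}\label{mu}
\mu=g^{ij}\langle\hn v_i,Jv_j\rangle\in\Omega^1(\Lambda).
\end{equation}
This does not depend on the frame, because $\cL\perp J\cL$. For a Lagrangian
immersion, the generalized mean curvature form of \cite{sw} is $\hH=G^*\mu$.
The next lemma is well known; compare \cite{sw,lp}.

\begin{lem}\label{basic}
We have $d\mu=-\varpi^*\hrho$, and hence $d\hH=-F^*\hrho$. On each fibre
$U(n)/O(n)$ of $\Lambda$, the form $\mu$ equals $\frac12d\arg\det^2$ and spans
the first real cohomology. Replacing $\hn$ by $\hn+\sigma\otimes J$, with
$\sigma\in\Omega^1(N)$, replaces $\hH$ by $\hH+nF^*\sigma$ and $\hrho$ by
$\hrho-n\,d\sigma$.
\end{lem}

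\begin{proof}
An orthonormal frame of $\cL$ is a unitary frame of $\varpi^*TN$. In this frame
the connection matrix has complex trace $i\mu$. The curvature therefore has
complex trace $i\,d\mu$, which gives the first formula. Along a fibre the
connection is trivial, so $i\mu=d\log\det$ there, and $\det^2$ induces an
isomorphism $\pi_1(U(n)/O(n))\cong\Z$. The last assertion follows from
\eqref{mu} and the first formula.
\end{proof}

\begin{lem}\label{twoform}
Let $n\ge2$. A closed $2$-form $\psi$ on $N$ that vanishes on every Lagrangian
plane is a constant multiple of $\omega$.
\end{lem}

\begin{proof}
Two vectors with $\omega(X,Y)=0$ lie in a common Lagrangian plane. Hence
$\psi(X,\cdot)$ is a multiple of $\omega(X,\cdot)$ for every $X$. An endomorphism
for which every vector is an eigenvector is scalar, so $\psi=\lambda\omega$ for
a function $\lambda$. Then $d\lambda\wedge\omega=0$, and $n\ge2$ gives
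$d\lambda=0$.
\end{proof}

\section{The geometry of Lagrangian immersions}\label{sec lag}

\subsection{Lagrangian graphs}
If a family of immersions is Lagrangian at some time, then the normal part of
its velocity at that time is $J\alpha^\sharp$, where
$\alpha(X)=\omega(dF(X),\partial_tF)$. Cartan's formula gives
\begin{equation}\label{cartan}
\partial_tF^*\omega=-d\alpha .
\end{equation}
Let $\widehat T$ be the torsion of $\hn$, let $\nabla$ be the Levi-Civita
connection of $N$, and let $e_k$ be an orthonormal frame of $M$. From
$\langle\hn_{e_k}X,Je_k\rangle=\langle JX,\hn_{e_k}e_k\rangle$ we get
\[
\hH(X)-H(X)=\sum_k\Big(\langle JX,(\hn-\nabla)_{e_k}e_k\rangle
+\langle\widehat T(X,e_k),Je_k\rangle\Big).
\]
Consequently
\begin{equation}\label{tau}
\hH=H+\tau\circ G\qquad\text{for a smooth section $\tau$ of $\cL^*\to\Lambda$.}
\end{equation}

By a {\sl cotangent chart} we mean a symplectic local diffeomorphism
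$\Psi:U\to N$, where $U$ is open in a cotangent bundle with the form
$dx^i\wedge dy_i$. Darboux charts are examples, and so are Weinstein
neighbourhoods of Lagrangian immersions \cite{we}. A closed $1$-form $a$ with
graph in $U$ defines a Lagrangian immersion $\Psi\circ a$. For a family of such
forms, the normal velocity corresponds to $\alpha=\partial_ta$. A Lagrangian
plane transverse to the fibres is spanned by the vectors
$v_i=\partial_{x^i}+r_{ij}\partial_{y_j}$ with $r$ symmetric. On a graph,
$r_{ij}=\partial_ia_j$.

\begin{lem}\label{graph}
Let $\eta=\hH$ or $\eta=H$. In a cotangent chart there are a function $\theta$
and a covector $b$, both depending smoothly on $(x,y,r)$, such that on every
Lagrangian graph
\begin{equation}\label{split}
\eta=d\big(\theta(j^1a)\big)+b(j^1a),\qquad
\frac{\partial\theta}{\partial r_{ij}}=g^{ij}.
\end{equation}
Here $g_{ij}$ is the induced metric.
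\end{lem}

\begin{proof}
The planes transverse to the cotangent fibres form an affine bundle over $U$.
By \eqref{mu}, the restriction of $\mu$ to one of its fibres is
$g^{ij}dr_{ij}$, which is closed by Lemma \ref{basic}. Define $\theta$ by
integrating $\mu$ along segments that start on a smooth section. Then
$\mu-d\theta$ vanishes on the fibres, so $G^*(\mu-d\theta)$ depends only on
$j^1a$. This settles $\eta=\hH$, and \eqref{tau} settles $\eta=H$.
\end{proof}

\begin{lem}\label{tori}
Let $\alpha$ be a local velocity. Suppose that every embedded Lagrangian torus
is the initial value of a smooth family of Lagrangian immersions with initial
normal velocity $J\alpha_F^\sharp$. Then $\alpha$ is closed.
\end{lem}

\begin{proof}
By \eqref{cartan} it suffices to show that every Lagrangian germ lies in an
embedded Lagrangian torus. In a Darboux chart, choose a small Lagrangian torus
tangent to the germ at its base point $p$. In a Weinstein neighbourhood of this
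torus the germ is the graph of $du$, where $u(p)=0$ and $du(p)=0$. Cut $u$ off
at a small scale $\varepsilon$. Its differential is then $O(\varepsilon)$, and
its graph is the required torus.
\end{proof}

\subsection{Closed local velocities}
In this subsection $n\ge2$. Writing Lagrangian submanifolds as $y=Du(x)$ in a
Darboux chart gives coordinates $(x,Du,\dots,D^{k+1}u)$ on $\cJ^k$. We have
$\cJ^0=N$, and $\cJ^k\to\cJ^{k-1}$ is an affine bundle for $k\ge2$. For
$f\in C^\infty(\cJ^{k-1})$ let $\mathcal Df$ be the closed local velocity
$F\mapsto d(f\circ j^{k-1}F)$. We write $d_v$ for the exterior derivative along
the fibres of $\cJ^{k-1}\to\cJ^{k-2}$.

\begin{lem}\label{top}
Let $\alpha$ be a local velocity of order $k\ge1$ such that $d\alpha_F$ at each
point depends only on the $k$-jet of $F$. Then locally
\begin{equation}\label{affine}
\alpha_i=q^Iu_{Ii}+b_i,
\end{equation}
where $I$ runs over $k$-tuples of indices and $q^I$, $b_i$ are functions on
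$\cJ^{k-1}$. If $k=1$, then $\alpha_F=F^*\sigma$ for a unique
$\sigma\in\Omega^1(N)$. The same holds for $\alpha$ defined on a covering of
$\Lambda|_B$ with connected fibres over an open set $B\subset N$; then
$\sigma\in\Omega^1(B)$.
\end{lem}

\begin{proof}
Let $\partial_\xi$ be the derivative with respect to $D^{k+1}u$ in the direction
$\xi^{k+1}$. Adding $s(\xi\cdot(x-x_0))^{k+2}/(k+2)!$ to $u$ preserves the
$k$-jet at $x_0$ and changes $d\alpha_F(x_0)$ by
$s\,\xi\wedge\partial_\xi\alpha$. Hence $\xi\wedge\partial_\xi\alpha=0$.
Differentiating once more gives
\[
\xi\wedge\partial_\zeta\partial_\xi\alpha=0
=\zeta\wedge\partial_\zeta\partial_\xi\alpha .
\]
So $\partial_\zeta\partial_\xi\alpha=0$ for independent $\xi,\zeta$, and by
continuity for all $\xi,\zeta$. The powers $\xi^{k+1}$ span the symmetric
tensors, so $\alpha$ is locally affine in $D^{k+1}u$. The relations
$\xi_i\partial_\xi\alpha_j=\xi_j\partial_\xi\alpha_i$ show that $\xi_i$ divides
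the polynomial $\partial_\xi\alpha_i$, with a quotient $q^I\xi_I$ that does not
depend on $i$. This proves \eqref{affine}.

If $k=1$, then \eqref{affine} says that locally on $\Lambda$ the covector
$\alpha$ is the restriction of $\sigma=b_i\,dx^i+q^j\,dy_j$. A covector that
vanishes on an open set of Lagrangian planes is zero. So $\sigma$ is uniquely
determined and is locally constant along the fibres over $N$. These fibres are
connected.
\end{proof}

\begin{pro}\label{nf}
Every closed local velocity $\alpha$ of order $k\ge2$ has the form
\eqref{normal}.
\end{pro}

\begin{proof}
{\sl Step 1: the leading coefficient.} By \eqref{affine}, $d\alpha_F$ is a
polynomial of degree at most two in $D^{k+1}u$, with quadratic part
\[
\frac{\partial q^I}{\partial u_K}\,u_{Kj}\,u_{Ii}\;dx^j\wedge dx^i .
\]
Regard $q=q^Idu_I$ as a $1$-form along the fibres of $\cJ^{k-1}\to\cJ^{k-2}$. At
$D^{k+1}u=\xi^{k+1}+\zeta^{k+1}$ the quadratic part equals
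$d_vq(\xi^k,\zeta^k)\,\xi\wedge\zeta$. It must vanish, so $d_vq=0$, and locally
$q=d_vf$. A function $f$ satisfies $d_vf=q$ if and only if $\alpha-\mathcal Df$
has order $k-1$. This characterization shows that $q$ does not depend on the
chart.

\smallskip
{\sl Step 2: reduction to $k=2$.} If $k\ge3$, the fibres are affine spaces.
Integrating $q$ along segments from a smooth section gives a global $f$ with
$d_vf=q$. Then $\alpha-\mathcal Df$ is closed and has order $k-1$. By induction
we may assume $k=2$.

\smallskip
{\sl Step 3: the Maslov period.} By Lemma \ref{basic}, on the fibres of
$\Lambda$ we can write
\begin{equation}\label{q}
q=m\,\mu+d_vf,\qquad m\in C^\infty(N),\quad f\in C^\infty(\Lambda),
\end{equation}
where $f$ is normalized to have mean zero on each fibre. We claim that $m$ is
constant. Over a ball $B\subset N$, a unitary frame identifies $\Lambda$ with
$B\times U(n)/O(n)$. On the universal covering the function
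$\vartheta=\frac12\arg\det^2$ is well defined. It satisfies $d_v\vartheta=\mu$
along the fibres, and a generating deck transformation increases it by $\pi$.
The velocity $\alpha-\mathcal D(f+m\vartheta)$ on this covering is closed and
has order one. By Lemma \ref{top} it is the restriction of a $1$-form on $B$.
In particular it is invariant under deck transformations. So are $\alpha$ and
$\mathcal Df$, and therefore $\mathcal D(\pi m)=0$. Thus $dm$ vanishes on all
Lagrangian planes, which proves the claim.

\smallskip
{\sl Step 4.} By \eqref{split} and \eqref{q}, the velocity
$\alpha-m\hH-\mathcal Df$ has order one. Its differential $mF^*\hrho$ depends
only on the $1$-jet. By Lemma \ref{top} it equals $F^*\sigma$ for some
$\sigma\in\Omega^1(N)$. Then $d\sigma-m\hrho$ vanishes on all Lagrangian planes,
and Lemma \ref{twoform} finishes the proof.
\end{proof}

\subsection{Short loops with nonzero Maslov index}
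We use the relative form of the Gromov--Lees $h$-principle for Lagrangian
immersions (\cite{le}, \cite[\S3.4.2]{gr}, \cite[Chapter 16]{em}):

\smallskip\noindent
{\it Let $\gamma\subset M$ be a closed submanifold, $f:M\to N$ a smooth map, and
$\Phi:TM\to f^*TN$ a bundle monomorphism with Lagrangian image. Suppose that
near $\gamma$ the map $f$ is a Lagrangian immersion with $df=\Phi$, and that
$[f^*\omega]=0$ in $H^2(M,\gamma;\R)$. Then $f$ is homotopic, relative to a
neighbourhood of $\gamma$, to a Lagrangian immersion.}

\begin{pro}\label{loop}
Let $n\ge2$ and $c_1(N)\notin\R[\omega]$. Let $B\subset N$ be a nonempty open
set and $R_0>0$. There is a Lagrangian immersion $F:M\to N$ of a closed manifold
with the following property. For every infinitesimal Lagrangian deformation $V$
there is a point of $F^{-1}(B)$ at which
\[
|\vec H|>R_0\qquad\text{and}\qquad\langle V,\vec H\rangle=0 .
\]
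\end{pro}

\begin{proof}
We may assume that $B$ is a small Darboux ball, identified with a ball about
$0\in\C^n$. Let $\varepsilon>0$ be small. Constants $C$ will not depend on
$\varepsilon$.

\smallskip
{\sl Step 1: a surface with short boundary.} There is a class
$\Gamma\in H_2(N;\Z)$ with $|\omega(\Gamma)|<\varepsilon$ and
$c_1(\Gamma)\ne0$. This is clear if $[\omega]=0$. Otherwise there are two
integral classes whose images under $(\omega,c_1)$ generate a lattice in
$\R^2$. By Dirichlet's approximation theorem this lattice has a nonzero point
whose first coordinate has modulus less than $\varepsilon$. For small
$\varepsilon$ its second coordinate is nonzero, by discreteness.

Choose $0<r_1,r_2\le\sqrt\varepsilon$ with $\pi(r_1^2-r_2^2)=\omega(\Gamma)$. Let
$c$ be the embedded loop $(r_1e^{i\varphi},r_2e^{-i\varphi},0,\dots,0)$,
reparametrized by arclength $s\in\R/\ell\Z$. Then $\ell\le C\sqrt\varepsilon$.
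The cone $D$ over $c$ has area at most $C\varepsilon$, and
$\int_D\omega=\omega(\Gamma)$. Take the connected sum of $D$ with a closed
connected surface representing $-\Gamma$. This gives a compact oriented surface
$S$ and a smooth map $w:S\to N$ with boundary $c$, such that
\begin{equation}\label{periods}
\int_Sw^*\omega=0,\qquad
\Big|\int_Sw^*\hrho\,\Big|=\Big|\int_D\hrho-2\pi c_1(\Gamma)\Big|\ge\pi .
\end{equation}
We may take $w$ constant in the normal direction on a collar of $\partial S$.

\smallskip
{\sl Step 2: a formal immersion.} Let $\Sigma$ be the double of $S$ and
$M=\Sigma\times T^{n-2}$. Identify $S$ with one half of
$\Sigma\times\{\mathrm{pt}\}$, and put $\gamma=\partial S$. Let $f:M\to N$ be the
projection to $\Sigma$, followed by the folding map and by $w$. Since $S$ is
homotopy equivalent to a graph, $f^*TN$ is a trivial complex bundle, and
$f^*\omega$ vanishes on $H_2(M)$. The group $H_2(M,\gamma)$ is generated by
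$H_2(M)$ and $[S]$, so $f^*\omega$ vanishes on it by \eqref{periods}.

The bundle $TM\otimes\C$ is trivial too, because $T\Sigma\otimes\C$ has degree
zero. Choose coordinates $(s,x^2,\dots,x^n)$ near $\gamma$, and a metric on $M$
for which the coordinate frame is orthonormal along $\gamma$. A unitary
isomorphism $TM\otimes\C\cong f^*TN$ gives a Lagrangian monomorphism $\Phi$. It
sends the coordinate frame to a unitary frame $e_1,\dots,e_n$ along $c$.

We adjust $\Phi$ by two homotopies along $\gamma$, extended to $M$. As
$S^{2n-1}$ is simply connected and $U(n)\to S^{2n-1}$ is a fibration, we can
arrange $e_1=c'$. Replacing $e_2$ by $e^{\psi J}e_2$, with $\psi$ real and
periodic, adds $\psi'$ to $\sum_k\langle\hn_se_k,Je_k\rangle$. So we can make
this sum a constant $\kappa$.

\smallskip
{\sl Step 3: the immersion.} By Weinstein's neighbourhood theorem \cite{we},
there is a cotangent chart on a neighbourhood of $\gamma$ in $T^*M$ whose zero
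section passes through $c$ with differential $\Phi$ along $\gamma$. In this
chart consider the graph of
\[
d\Big(\tfrac16\sum_{j\ge2}\psi_j(s)(x^j)^3\Big).
\]
Along $\gamma$ it has the same $1$-jet as the zero section. By \eqref{split},
its mean curvature form differs there from that of the zero section by
$\sum_{j\ge2}\psi_j\,dx^j$. Choose the $\psi_j$ so that $H(\partial_{x^j})=0$
along $\gamma$ for all $j\ge2$.

Deform $(f,\Phi)$, keeping it fixed on $\gamma$, until near $\gamma$ it agrees
with this graph and its differential. The $h$-principle gives a Lagrangian
immersion $F$ that agrees with the graph near $\gamma$ and is homotopic to $f$
relative to $\gamma$. By Lemma \ref{basic},
\[
\kappa\ell=\int_\gamma\hH=-\int_SF^*\hrho=-\int_Sw^*\hrho .
\]
Thus $|\kappa|\ge\pi/\ell$. By \eqref{tau}, along $\gamma$ the form $H$ is a
multiple of $ds$ with $|H|\ge\pi/\ell-C$. This exceeds $R_0$ if $\varepsilon$ is
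small.

Finally let $V=J\alpha^\sharp$ with $d\alpha=0$. Since $\gamma$ bounds $S$, we
have $\int_\gamma\alpha=0$. So $\alpha(\partial_s)=0$ at some point of $\gamma$,
and there $\langle V,\vec H\rangle=\langle\alpha,H\rangle=0$.
\end{proof}

\section{The projected mean curvature flow}\label{sec flow}

\subsection{Estimates for the projected mean curvature form}
Fix $\nu\in(0,1)$. All H\"older norms refer to the space variables only. We use
two forms of the Schauder theory, on balls $B'\Subset B\subset\R^n$ and for
$k\ge0$. In both, the matrix $\gamma^{ij}$ is uniformly positive definite and
bounded in $C^{k,\nu}(B)$.

\smallskip\noindent
(E) {\it If $\phi\in H^1(B)$ solves
$\partial_i(\gamma^{ij}(\partial_j\phi-b_j))=0$ weakly, with $b\in C^{k,\nu}$,
then}
\[
\|d\phi\|_{C^{k,\nu}(B')}\le C\big(\|d\phi\|_{L^2(B)}+\|b\|_{C^{k,\nu}(B)}\big).
\]

\noindent
(P) {\it Let $w$ be a bounded classical solution of
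$\partial_tw=\gamma^{ij}\partial_i\partial_jw+f$ on $B\times[t_0,t_1)$, with
$t_1<\infty$ and $w(\cdot,t_0)$ smooth. If $\gamma$ and $f$ are continuous and
bounded in $C^{k,\nu}(B)$ uniformly in $t$, then $w$ is bounded in
$C^{k+2,\nu}(B')$ uniformly in $t$. On a closed manifold, for such $f$ and
$\delta\le1$, the solution of $\partial_tv-\Delta v=f$, $v(\cdot,0)=0$, satisfies}
\[
\sup_{t\le\delta}\big(\|v\|_{C^{k+2,\nu}}+\|\partial_tv\|_{C^{k,\nu}}\big)
\le C\sup_{t\le\delta}\|f\|_{C^{k,\nu}},
\]
{\it with $C$ independent of $\delta$.}

\smallskip\noindent
For (E) see \cite[Chapter 8]{gt}. For (P), which needs no H\"older continuity in
time, see \cite{kn} and \cite[\S5.1]{lu}. The cases $k>0$ follow from $k=0$ by
difference quotients.

Put $\beta=\eta-P\eta$. It is orthogonal to all exact forms, so
\begin{equation}\label{beta}
d^*\beta=0,\qquad\|\beta\|_{L^2(M)}\le\|\eta\|_{L^2(M)} .
\end{equation}
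Consider a piece of $F$ that is the graph of $a$ over a ball $B$. By
\eqref{split}, the form $b-\beta=P\eta-d\theta$ is closed, so it equals $d\phi$
on $B$. By \eqref{beta}, $\phi$ satisfies the equation in (E) with
$\gamma^{ij}=\sqrt{\det g}\,g^{ij}$. Therefore
\begin{equation}\label{ell}
\|d\phi\|_{C^{k,\nu}(B')}+\|\beta\|_{C^{k,\nu}(B')}\le C\big(1+\|\beta\|_{L^2(B)}\big),
\end{equation}
where $C$ depends on $\|a\|_{C^{k+1,\nu}(B)}$, the balls, and a compact part of
the chart containing the graph.

\begin{lem}\label{reg}
Let $a$ be a classical solution of $\partial_ta=P\eta$ on $B\times[t_0,t_1)$,
$t_1<\infty$, with graph in a compact part of a cotangent chart. Suppose that
$a(\cdot,t_0)$ is smooth and that $\|a\|_{C^2(B)}+\|\beta\|_{L^2(B)}$ is bounded.
Then all spatial derivatives of $a$ and $\beta$ are bounded on
$B'\times[t_0,t_1)$ for every $B'\Subset B$.
\end{lem}

\begin{proof}
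Since $a$ is closed, the equation $\partial_ta=d\theta+d\phi$ reads
\[
\partial_ta_l=g^{ij}\partial_i\partial_ja_l
+\theta_{x^l}+\theta_{y_j}\partial_la_j+\partial_l\phi .
\]
Suppose $a$ is bounded in $C^{k+1,\nu}$ on some ball; this holds for $k=0$. By
\eqref{ell}, the coefficients $g^{ij}$ and the last three terms are bounded in
$C^{k,\nu}$ on any smaller ball. By (P), $a$ is bounded in $C^{k+2,\nu}$ on any
ball smaller still. Induction and \eqref{ell} give the result.
\end{proof}

Now take a Weinstein neighbourhood $\Psi:U\subset T^*M\to N$ of $F_0$. Let $g_a$
and $P_a$ be the metric and the projection of $\Psi\circ a$. Let $\cH$ be the
space of $g_0$-harmonic $1$-forms with class in $W$. The closed $C^{k,\nu}$ forms
with class in $W$ make up the Banach space $Z^{k,\nu}=dC^{k+1,\nu}\oplus\cH$.
The next lemma says that the nonlocal term loses only one derivative.

\begin{lem}\label{proj}
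There is $\varepsilon>0$ such that, for every $k\ge0$, the map
$a\mapsto P_a\,b(j^1a)$ is smooth from
$\{a\in Z^{k+1,\nu}:\|a\|_{C^{1,\nu}}<\varepsilon\}$ to $Z^{k,\nu}$.
\end{lem}

\begin{proof}
Define an endomorphism field $S_a$ of $T^*M$ by
$\langle\cdot,\cdot\rangle_{g_a}dv_{g_a}=\langle S_a\cdot,\cdot\rangle_{g_0}dv_{g_0}$.
Both $S_a$ and $b(j^1a)$ are smooth functions of $j^1a$. Hence they define
smooth maps $C^{k+1,\nu}\to C^{k,\nu}$. The form $\zeta=P_ab$ is the closed form
with class in $W$ that satisfies
\[
P_0S_a\zeta=P_0S_ab .
\]
The Hodge projection $P_0$ of the smooth metric $g_0$ is bounded on each
$C^{k,\nu}$, and $S_0$ is the identity. So $P_0S_a$ is invertible on $Z^{0,\nu}$
if $\varepsilon$ is small. It is then invertible on $Z^{k,\nu}$ when
$a\in C^{k+1,\nu}$. Indeed, $P_0S_a\zeta=\zeta'$ implies that $S_a\zeta-\zeta'$
is $g_0$-coclosed, and (E) applies to local primitives of $\zeta$. Inversion of
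bounded operators is smooth, so the lemma follows.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Equation \eqref{flow} is invariant under diffeomorphisms of $M$ isotopic to
the identity. For a short time, any smooth solution has the form
$\Psi\circ a_t\circ\varphi_t$, where
\begin{equation}\label{graphflow}
\partial_ta=P_a\eta=d\big(\theta(j^1a)\big)+P_a\,b(j^1a),\qquad a_0=0,
\end{equation}
and $\varphi_t$ is the isotopy that cancels the tangential velocity of
$\Psi\circ a_t$. Conversely, a smooth solution of \eqref{graphflow} gives a
solution of \eqref{flow} in this way. It therefore suffices to prove local
existence and uniqueness for \eqref{graphflow}.

For $z=(u,h)$ with $u$ a function and $h\in\cH$, put $a=du+h$ and
$|z|_k=\|u\|_{C^{k,\nu}}+|h|$. Write $P_ab(j^1a)=d\phi(z)+\chi(z)$, where
$\int\phi(z)\,dv_{g_0}=0$ and $\chi(z)\in\cH$. Put
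$E(z)=\theta(j^1a)-\Delta_{g_0}u$. Solutions of \eqref{graphflow} correspond to
solutions of
\begin{equation}\label{system}
\partial_tu-\Delta_{g_0}u=E(z)+\phi(z),\qquad\partial_th=\chi(z),\qquad z(0)=0 .
\end{equation}
For $\delta\le1$, let $X_\delta$ be the Banach space of all $z$ on
$M\times[0,\delta]$ such that $z(0)=0$, both $z$ and $\partial_tz$ are continuous,
and
\[
\|z\|=\sup_{t\le\delta}\big(|z|_3+|\partial_tz|_1\big)<\infty .
\]
Since $|z(t)|_1\le t\|z\|$, interpolation gives
\begin{equation}\label{small}
\sup_{t\le\delta}|z(t)|_2\le C\delta^{1/2}\|z\| .
\end{equation}
In the same way, $z$ is continuous in $t$ for the norm $|\cdot|_2$.

Let $\|z\|,\|z'\|\le K$, with $\delta$ small depending on $K$. Lemma \ref{proj}
with $k=0$ gives
\[
\|\phi(z)-\phi(z')\|_{C^{1,\nu}}+|\chi(z)-\chi(z')|\le C|z-z'|_2 .
\]
The term $E$ is a smooth function of $(x,h,\nabla u,\nabla^2u)$. By
\eqref{split}, its derivative in $\nabla^2u$ is $g_a^{-1}-g_0^{-1}$, which
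vanishes at $z=0$. Write $E(z)-E(z')$ as the integral of its derivative and use
\[
\|vw\|_{C^{1,\nu}}\le C\big(\|v\|_{C^0}\|w\|_{C^{1,\nu}}+\|v\|_{C^{1,\nu}}\|w\|_{C^0}\big).
\]
This yields
\[
\|E(z)-E(z')\|_{C^{1,\nu}}\le C_K\Big((|z|_2+|z'|_2)\,|z-z'|_3+|z-z'|_2\Big).
\]
Let $\mathcal Tz$ solve \eqref{system} with the right hand sides evaluated at
$z$. By (P) and \eqref{small},
\[
\|\mathcal Tz-\mathcal Tz'\|\le C_K\delta^{1/2}\|z-z'\|,\qquad
\|\mathcal T0\|\le C_0,
\]
with $C_0$ independent of $\delta$. For $K\ge2C_0$ and small $\delta$, the map
$\mathcal T$ is a contraction of the closed ball of radius $K$. Its fixed point
solves \eqref{system}. Since $K$ may be taken arbitrarily large, any two smooth
solutions agree for a short time.

By Lemma \ref{reg}, $a$ is bounded in every $C^{k,\nu}$. By interpolation it is
continuous in $t$ with values in every $Z^{k,\nu}$. By Lemma \ref{proj}, the
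right hand side of \eqref{graphflow} is a smooth map $Z^{k+2,\nu}\to Z^{k,\nu}$
near $a$. So $a$ is smooth in $(x,t)$. This proves (i).

\smallskip
(ii) Suppose that $T<\infty$, that the solution stays in a compact set, and that
$|A|\le C$ on $[0,T)$. We extend the solution past $T$.

\smallskip
{\sl Step 1: the speed is bounded.} By \eqref{tau}, $|\eta|\le C$. Hence
\[
\frac{d}{dt}\Vol(F_t)=-\int_M\langle H,P\eta\rangle
\le\|H\|_{L^2}\|\eta\|_{L^2}\le C\Vol(F_t).
\]
So the volume is bounded, and $\|\beta\|_{L^2(M)}\le C$ by \eqref{beta}. Because
$|A|\le C$, every point of $(M,F_t)$ has a neighbourhood that is a graph over a
ball of fixed radius, centred at that point, with $\|a\|_{C^2}\le C$. The charts
may be taken from a compact family, namely finitely many Darboux charts composed
with unitary motions. Now \eqref{ell} with $k=0$ gives $|\beta|\le C$.

It follows that $|\partial_tF|\le C$ and
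$|\partial_tg_t|=2|\langle A,\partial_tF\rangle|\le C$. Thus the induced metrics
$g_t$ are uniformly equivalent, and $F_t$ converges uniformly to a map $F_T$.

\smallskip
{\sl Step 2: the tangent planes converge.} The Gauss maps $G_t$ are uniformly
Lipschitz on $M$. Fix $p\in M$ and times $s<t$ near $T$, and put
$\varrho=(t-s)^{1/2}$. Let $p'$ be the end point of the $g_s$-geodesic of length
$\varrho$ that leaves $p$ with unit velocity $v$. In coordinates on $N$,
\[
F_s(p')-F_s(p)=\varrho\,dF_s(v)+O(\varrho^2).
\]
The $g_t$-distance from $p$ to $p'$ is $O(\varrho)$, so $F_t(p')-F_t(p)$ lies
within $O(\varrho^2)$ of the plane $G_t(p)$. These two difference vectors agree
up to $O(t-s)=O(\varrho^2)$. Hence $dF_s(v)$ lies within $O(\varrho)$ of
$G_t(p)$. So $G$ is uniformly H\"older continuous in $t$, and it extends
continuously to $M\times[0,T]$.

\smallskip
{\sl Step 3: smooth convergence.} Given $p$, choose Darboux coordinates centred
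at $F_T(p)$ with $G_T(p)=\{y=0\}$. On a fixed neighbourhood of $p$, and for $t$
near $T$, the tangent planes have slope at most one. There $x\circ F_t$ is a
local diffeomorphism whose differential and inverse differential are uniformly
bounded with respect to $g_0$. Lifting segments that start at $x(F_t(p))$, we
obtain an inverse branch over a fixed ball $B$ about $0$, for all $t$ in some
interval $[t_0,T)$.

Thus a neighbourhood of $p$ is the graph of a smooth $a(x,t)$ over $B$, with
$\|a\|_{C^2(B)}\le C$. The part over a smaller ball $B'$ still contains a fixed
neighbourhood of $p$, if $t_0$ is close to $T$. By Lemma \ref{reg}, all spatial
derivatives of $a$ and $P\eta$ are bounded on $B'\times[t_0,T)$.

The maps $x\circ F_t$ solve the ordinary differential equation given by the
$x$-component of $J(P\eta)^\sharp$. So all their derivatives are bounded near
$p$, and the same holds for $F_t$. By compactness of $M$, $F_t\to F_T$ smoothly.
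The limit is a Lagrangian immersion, as the $g_t$ are uniformly equivalent.

Restart the flow at $F_T$. In a Weinstein neighbourhood of $F_T$, the joined
family solves the equation in \eqref{graphflow} and is continuous in every
$Z^{k,\nu}$. As in (i), it is smooth across $T$. This contradicts maximality.

\smallskip
(iii) If $\hn$ is Einstein, then $\hH$ is closed by Lemma \ref{basic}. For
$W=H^1(M;\R)$ we get $P\hH=\hH$, and $J\hH^\sharp$ is the generalized mean
curvature vector of a Lagrangian immersion by \cite[Lemma 3]{sw}. The volume
formula holds because $\int\langle H,PH\rangle=\int|PH|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Every velocity of the form \eqref{normal} is closed by Lemma \ref{basic}, and
the converse is Proposition \ref{nf}.

Let $k=2$, so that $\partial_\xi\alpha=q(\xi^2)\,\xi$ with $q$ as in \eqref{q}.
For $L\in\Lambda$ consider the loop $L_s=e^{sJ}L$, $0\le s\le\pi$. In graph
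coordinates its velocity is
\[
\dot r_{ij}=\omega(v_j,Jv_i)=g_{ij}.
\]
That is, $\dot r=\sum_l\xi_l^2$ for an orthonormal coframe $\xi_l$ of $L_s$. In
particular $\mu(\dot r)=n$. Integrating \eqref{q} over the loop gives
\begin{equation}\label{m}
n\pi m=\int_0^\pi\sum_lq_{L_s}(\xi_l^2)\,ds .
\end{equation}
So $m>0$ if $\alpha$ is parabolic. By Lemma \ref{basic}, the connection
$\widetilde\nabla=\hn+(nm)^{-1}\sigma\otimes J$ satisfies
\[
m\widetilde H=m\hH+F^*\sigma,\qquad
\widetilde\rho=\hrho-\frac1m\,d\sigma=-\frac\lambda m\,\omega .
\]
It is thus Einstein, and $\alpha_F=m\widetilde H+d(f\circ G)$. If $\alpha-H$ has
order one, then $q=\mu$ on the fibres, so $m=1$ and $f=0$ in \eqref{q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Assume (a), and take any metric and complex connection $\hn$. Then
$\hrho=\lambda\omega+n\,d\sigma$ for some $\lambda\in\R$ and
$\sigma\in\Omega^1(N)$. By Lemma \ref{basic}, $\hn+\sigma\otimes J$ is Einstein.
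This gives (b).

Assume (b). The form $\hH$ of an Einstein connection is closed and parabolic,
which gives (c). By \eqref{tau}, (d) holds with $V=J\hH^\sharp$ and
$R(z)=\max_{\varpi^{-1}(z)}|\tau|$.

Assume (c). By Theorem \ref{class}, $2\pi m\,c_1(N)+\lambda[\omega]=0$ with
$m>0$, which gives (a).

Finally, if (a) fails, apply Proposition \ref{loop} to an open set $B$ on which
$R$ is bounded, with $R_0>\sup_BR$. This shows that (d) fails.
\end{proof}

\begin{rem}
By \eqref{m}, condition {\rm(c)} can be weakened: it suffices that
$\langle\partial_\xi\alpha,\xi\rangle$ be nonnegative and not identically zero.
Also, Lemmas \ref{basic}, \ref{twoform} and \ref{tori} give the converse of
\cite[Theorem 2]{sw}. For $n\ge2$, the generalized mean curvature flow of $\hn$
preserves the Lagrangian condition only if $\hn$ is Einstein.
\end{rem}

\section{Examples}\label{sec ex}

\begin{exa}
Let $N=\Sigma_1\times\Sigma_2$ be a product of closed oriented surfaces with
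areas $A_1,A_2$. Condition {\rm(a)} reads
$\chi(\Sigma_1)/A_1=\chi(\Sigma_2)/A_2$. So $S^2\times T^2$, and $S^2\times S^2$
with unequal areas, have no local parabolic Lagrangian flow of second order, for
any compatible $J$. Theorem \ref{main} applies to all of these manifolds.
\end{exa}

\begin{exa}
Let $N$ be K\"ahler and $\hn$ its Levi-Civita connection. Then $\hH=H$, and
\eqref{flow} with $W=H^1(M;\R)$ is the negative $L^2$-gradient flow of volume on
the space of Lagrangian immersions. It is the classical Lagrangian mean
curvature flow if $N$ is K\"ahler--Einstein. For $W=0$, its fixed points are the
Hamiltonian stationary immersions, as for the fourth order flow of \cite{cw}.
For $N=\C$ and $W=0$ it is Gage's area preserving curve flow \cite{ga}.
\end{exa}

\begin{exa}
Condition {\rm(a)} does not depend on the compatible almost complex structure.
It holds if $c_1(N)=0$, and also if $N$ is closed with $b_2(N)=1$. An exact
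symplectic manifold satisfies it if and only if $c_1(N)=0$ in real cohomology.
In particular, on a cotangent bundle every compatible $J$ admits an Einstein
connection, and not only the canonical one treated in \cite{stw}.
\end{exa}

\end{document}
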